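\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\XFam}{\mathcal{X}}
\newcommand{\EFam}{\mathcal{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title[The $(2,3,4)$-Teichm\"uller curve via a Wronskian]{An elementary proof of the equation of the Kenyon-Smillie $(2,3,4)$-Teichm\"uller curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Costantini and Kappes that an explicit pencil of plane quartics is the universal family over the Kenyon-Smillie $(2,3,4)$-Teichm\"uller curve. The quartics are the level curves of a polynomial with two critical values. Counting the zeros and poles of one Wronskian shows that their relative periods span a plane, and a symmetry of order nine shows that this plane is real.

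The argument also yields the Veech group and the Picard-Fuchs equation. Every computation is done by hand.
\end{abstract}

\maketitle

\section{Introduction}

Most primitive Teichm\"uller curves known today come in infinite series; see the survey \cite{McM23}, and \cite{Lam26} for a recent addition. One of the exceptions is the curve $C$ generated by the unfolding $(S,\omega)\in\Omega\mathcal{M}_3(3,1)$ of the triangle with angles $(\tfrac{2\pi}{9},\tfrac{3\pi}{9},\tfrac{4\pi}{9})$. Kenyon and Smillie \cite{KS00} showed that its Veech group is $\Delta(9,\infty,\infty)$, so $C$ is a sphere with one orbifold point and two cusps. As in \cite{CK17}, let $t$ be the coordinate on $C$ that is $0$ at the orbifold point, $1$ at the cusp whose stable curve is irreducible, and $\infty$ at the cusp whose stable curve is reducible. Write $(S_t,\omega_t)$ for the corresponding surface, with $\omega_t$ defined up to scale.

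\subsection*{The equation}
The purpose of this note is to give a simpler proof of the following result. Put
\begin{align*}
G={}&X^4-3X^3Y+6X^3Z-3X^2Y^2-6X^2YZ+6X^2Z^2\\
&+4XY^3-6XY^2Z-6XYZ^2+XZ^3+3Y^4+3Y^3Z.
\end{align*}

\begin{thm}[Costantini-Kappes {\cite[Theorem 1.1]{CK17}}]\label{thm:main}
Away from the orbifold point, the universal family over $C$ is the pencil of plane quartics
\begin{equation}\label{eq:main}
X^4+t\,G(X,Y,Z)=0,\qquad t\in\PP^1-\{0,1,\infty\}.
\end{equation}
The form $\omega_t$ has its triple zero at $P=(0:0:1)$ and its simple zero at $Q=(0:1:-1)$.
\end{thm}

We start from the pencil and study its periods. They have logarithmic singularities at the two nodal fibers, and they vanish like $t^{4/9}$ at $t=0$. If they span a space of dimension $n$, then comparing the zeros and poles of their Wronskian gives
\[
4+5+\dots+(n+3)\le \tfrac{9}{2}\,n ,
\]
so that $n\le2$. This inequality is the main point of the proof. We do not use the theorem of Kenyon and Smillie, which is recovered along the way.

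\subsection*{Picard-Fuchs equation}
For $n=2$ the inequality is an equality, and this determines the differential equation of the periods. We thus obtain \cite[Proposition 1.3]{CK17}, for relative as well as absolute periods.

\begin{prop}\label{prop:PF}
For a suitable normalization of $\omega_t$, its relative periods satisfy
\[
t(t-1)\,I''+\tfrac{17t-8}{9}\,I'+\tfrac{16}{81}\,I=0 .
\]
\end{prop}

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} recalls the standard facts that we need and puts the pencil in convenient coordinates. Section~\ref{sec:special} treats the three special fibers. Theorem~\ref{thm:main} is proved in Section~\ref{sec:equation}, and Proposition~\ref{prop:PF}, on which the theorem does not depend, in Section~\ref{sec:PF}.

\subsection*{Notes and references}
Costantini and Kappes give two proofs. The first finds the equation. It uses real multiplication, the Harder-Narasimhan filtration of the Hodge bundle, a theorem on relative canonical algebras from \cite{CP06}, and computations over a cubic field at both cusps. The second verifies the equation, by running the Griffiths-Dwork algorithm and applying M\"oller's characterization of Teichm\"uller curves \cite{Moe06}. Our proof is also a verification and is closest to the second, but it needs none of these tools. The base change $t=s^9$, the rescaling that goes with it, and the factorization of $G$ are taken from \cite{CK17}. Lax \cite{Lax21} located the nodes of the pencil with computer algebra, and also used the linear factor of $G$ as a coordinate.

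The polynomial $f_s$ below deforms the singularity $E_7$. For the link between $E_7$ and the stratum $(3,1)$ see Looijenga and Mondello \cite{LM14}, and for the link with this triangle see Leininger \cite{Lei04}. Deformations with only two critical values, in the manner of Chebyshev polynomials, go back to Thom and Gusein-Zade; see \cite{ACa00}.

Our Wronskian count is a form of Fuchs' relation. Such counts are familiar in the theory of Abelian integrals \cite{Mar91}, and Bouw and M\"oller \cite{BM10} use local exponents to recognize Teichm\"uller curves. In Hodge-theoretic terms, the form $\theta_s$ below spans a line bundle of degree $4$ over a sphere with ten cusps, and so attains the Arakelov bound. By work of Viehweg-Zuo and M\"oller this is characteristic of Teichm\"uller curves; see \cite{LTZ16} for a summary. Propositions~\ref{prop:plane} and~\ref{prop:orbit} are an elementary substitute for that theory in the present case. Proving $\GL_2^+(\RR)$-invariance by exhibiting a real linear space of periods is a standard method, used for instance in \cite{MMW17}.

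\section{Preliminaries}\label{sec:prelim}

\subsection{Period coordinates and the universal family}\label{sec:standard}
We use the following general facts; see \cite{Vee89,Vee90,Wri15,Hub06}.

On a stratum of marked translation surfaces $(R,\alpha)$ with zero set $\Sigma$, the period map $(R,\alpha)\mapsto[\alpha]\in H^1(R,\Sigma;\CC)$ is a local homeomorphism. The group $\GL_2^+(\RR)$ acts continuously on the stratum, and acts on periods through its action on $\CC=\RR^2$.

Write an element of $\GL_2^+(\RR)$ as $M(z)=az+b\bar z$ with $|a|>|b|$. The marked Riemann surface underlying $M\cdot(S,\omega)$ depends only on the point $b/a$ of the unit disk $\DD$, and this embeds $\DD$ holomorphically in the Teichm\"uller space $\mathcal{T}_3$. The Veech group $\Gamma$, which is the stabilizer of the unmarked surface $(S,\omega)$, is discrete, and $C=\DD/\Gamma$ by definition. Thus $C$ is a connected Riemann surface whose points are the isomorphism classes of pairs $(R,\CC\alpha)$ with $(R,\alpha)$ in the orbit of $(S,\omega)$.

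Every holomorphic family of marked curves of genus $3$ is the pull-back of the universal curve over $\mathcal{T}_3$ under its classifying map. The universal family over $C$ is obtained by restricting this curve to $\DD$ and dividing by the affine group of $(S,\omega)$. It is a family of pairs $(R,\CC\alpha)$ over the locus where these have no nontrivial automorphisms.

\subsection{A weighted homogeneous family of quartics}
The polynomial $G$ factors as
\[
G=(X+Y+Z)(X^3-4X^2Y+5X^2Z+XY^2-7XYZ+XZ^2+3Y^3).
\]
In the affine coordinates $x=(X+Y+Z)/X$ and $y=Y/X$ this gives $G/X^4=f_1(x,y)$, where
\begin{equation}\label{eq:f}
f_s(x,y)=x^3+3(s^3-3sy)\,x^2+3(y^3+3s^2y^2-s^6)\,x .
\end{equation}
For $s,u\in\CC$, let $D_{s,u}$ be the projective closure of the curve $f_s+u=0$, and put $\omega_{s,u}=\dd x/\partial_yf_s$.

The quartic part of $f_s$ is $3xy^3$. Hence the line at infinity $X=0$ cuts out $3P+Q$ on $D_{s,u}$, where $P$ and $Q$ are the points at infinity of the $x$-axis and of the $y$-axis. In the coordinates $(X:Y:Z)$ these are the two points named in Theorem~\ref{thm:main}. The terms $x^3$ and $3xy^3$ make $D_{s,u}$ smooth at $P$ and at $Q$, respectively. By adjunction, a smooth $D_{s,u}$ is canonically embedded and
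\begin{equation}\label{eq:div}
\operatorname{div}(\omega_{s,u})=3P+Q .
\end{equation}

For $\lambda\in\CC^\times$ let $m_\lambda(x,y)=(\lambda^3x,\lambda^2y)$. Since $f_{\lambda s}\circ m_\lambda=\lambda^9f_s$, we obtain isomorphisms
\begin{equation}\label{eq:scale}
m_\lambda\colon D_{s,u}\to D_{\lambda s,\lambda^9u},\qquad m_\lambda^*\,\omega_{\lambda s,\lambda^9u}=\lambda^{-4}\omega_{s,u}.
\end{equation}
We work with the two slices
\[
(\EFam_u,\eta_u)=(D_{1,u},\omega_{1,u}),\qquad(\XFam_s,\theta_s)=(D_{s,1},\omega_{s,1}).
\]
The first is the pencil \eqref{eq:main}, with $u=1/t$. The second is its pull-back under $t=s^9$, filled in at $s=0$. Indeed, \eqref{eq:scale} gives
\begin{equation}\label{eq:slices}
m_s\colon\EFam_u\xrightarrow{\ \sim\ }\XFam_s,\qquad \eta_u=s^4\,m_s^*\theta_s\qquad\text{for } u=s^{-9}.
\end{equation}

\section{Special points of the pencil}\label{sec:special}

\subsection{Orbifold point}
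We first identify the fiber over $s=0$, and then determine which fibers are isomorphic.

\begin{lem}\label{lem:triangle}
The curve $\XFam_0$ is smooth, and $(\XFam_0,\theta_0)$ is isomorphic to $(S,\omega)$ up to a scalar multiple of the form.
\end{lem}

\begin{proof}
The equation of $\XFam_0$ is $x^3+3xy^3+1=0$. On this curve $x\ne0$, so the partial derivatives $9xy^2$ and $3x^2+3y^3$ have no common zero. Put $w=-x^3$. Then $3xy^3=w-1$ and $27y^9=-(w-1)^3/w$, whence
\[
\theta_0=\frac{\dd x}{9xy^2}=\frac{\dd w}{27\,wy^2}=\mathrm{const}\cdot w^{\frac29-1}(w-1)^{\frac39-1}\,\dd w .
\]
This is the Schwarz-Christoffel form of the triangle with angles $(\tfrac{2\pi}{9},\tfrac{3\pi}{9},\tfrac{4\pi}{9})$. The unfolding of the triangle is the smallest branched cover of the $w$-sphere on which this form is single valued. Its function field is $\CC(w,y^2)$. This field contains $y=y^9/(y^2)^4$ and $x=(w-1)/(3y^3)$, so it is the function field of $\XFam_0$.
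\end{proof}

\begin{lem}\label{lem:iso}
Suppose that $\XFam_s$ and $\XFam_{s'}$ are smooth. The isomorphisms $(\XFam_s,\CC\theta_s)\to(\XFam_{s'},\CC\theta_{s'})$ are exactly the maps $m_\zeta$ with $\zeta^9=1$ and $s'=\zeta s$.
\end{lem}

\begin{proof}
These maps are isomorphisms by \eqref{eq:scale}. Conversely, an isomorphism is a projective transformation, because the curves are canonically embedded, and it fixes $P$ and $Q$ by \eqref{eq:div}. So it has the form $(x,y)\mapsto(\alpha x+\beta,\gamma y+\delta)$, and
\[
f_{s'}(\alpha x+\beta,\gamma y+\delta)+1=\kappa\,(f_s(x,y)+1)
\]
for some constant $\kappa$. The coefficient of $y^3$ gives $\beta=0$, and then the constant term gives $\kappa=1$. The coefficients of $x^3$ and $xy^3$ give $\alpha^3=\alpha\gamma^3=1$, so $(\alpha,\gamma)=(\zeta^3,\zeta^2)$ with $\zeta^9=1$. Finally, the coefficient of $x^2y$ gives $s'=\zeta s$, and that of $xy^2$ gives $\delta=0$.
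\end{proof}

\subsection{Cusps}
The next lemma is the only place where the particular coefficients in \eqref{eq:f} matter.

\begin{lem}\label{lem:crit}
The polynomial $f=f_1$ has seven critical points, all nondegenerate. Its value is $0$ at four of them and $-1$ at the other three. The curve $\EFam_u$ is smooth for $u\ne0,1$, the curve $\EFam_0$ is nodal and reducible, and $\EFam_1$ is nodal and irreducible.
\end{lem}

\begin{proof}
We have
\[
f_y=9x\,(y^2+2y-x),\qquad f_x=3x^2+6(1-3y)x+3(y^3+3y^2-1).
\]
So the critical points lie on a line and a parabola. With $p(y)=y^3-3y+1$, substitution gives
\begin{align*}
&\text{on } x=0: & f_x&=3p(y+1), & f&=0;\\
&\text{on } x=y^2+2y: & f_x&=3(y-1)p(y), & f&=p(y)^2-1 .
\end{align*}
Since $p(1)=-1$ and $p(-1)=3$, the roots of $p$ are simple and different from $1$, and $f_x\neq0$ at the points $(0,0)$ and $(0,-2)$ where the line meets the parabola. Thus $f_x$ has seven simple zeros on the curve $f_y=0$, all at smooth points of it. These are nondegenerate critical points. The value of $f$ is $0$ at the three on the line and at $(3,1)$, and it is $-1$ at the three points of the parabola where $p(y)=0$.

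The curve $\EFam_0$ contains the line $x=0$. A reducible nodal quartic has three collinear nodes or at least four nodes. The curve $\EFam_1$ has exactly three nodes, and they lie on a parabola, so it is irreducible.
\end{proof}

By \eqref{eq:slices} and Lemma~\ref{lem:triangle}, the family $\XFam_s$ is therefore smooth over
\[
B=\{s\in\CC: s^9\ne1\}.
\]

\section{Equation of the universal family}\label{sec:equation}

Fix a base point with $|u|>1$. Let $V$ be the complex vector space spanned by the germs there of the relative periods
\[
u\mapsto\int_\gamma\eta_u,\qquad\gamma\in H_1(\EFam_u,\{P,Q\};\ZZ).
\]
It is nonzero and finite dimensional. Its elements continue analytically along all paths in $\CC-\{0,1\}$, and continuation along a loop preserves $V$.

\subsection{Local form of the periods}
Part (b) of the following lemma is classical (see \cite{AGV88}). We include the proof because we need it for relative cycles.

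\begin{lem}\label{lem:local}
Let $v\in V$.
\begin{enumerate}
\item[(a)] For $|u|>1$, the function $v$ is a convergent power series in $s=u^{-1/9}$ that is divisible by $s^4$.
\item[(b)] Let $u_0\in\{0,1\}$ and $\eps=u-u_0$. Near $u_0$, each branch of $v$ has the form $\varphi(\eps)+\psi(\eps)\log\eps$, with $\varphi$ and $\psi$ holomorphic at $0$.
\end{enumerate}
\end{lem}

\begin{proof}
The periods of $\theta_s$ are holomorphic on the disk $|s|<1$, so (a) follows from \eqref{eq:slices}.

For (b), the Morse lemma gives coordinates near each node of $\EFam_{u_0}$ in which $\EFam_u$ is the neck $z_1z_2=\eps$. There $\eta_u=h\,\dd z_1/z_1$, where $h=\sum h_{jk}z_1^jz_2^k$ is, up to sign, the Jacobian of the coordinate change. Choose $r>0$ such that $h$ converges absolutely for $|z_1|,|z_2|\le r$. A relative cycle is homologous to a sum of paths that stay away from the nodes and of arcs that cross a neck from $z_1=r$ to $z_2=r$. Away from the nodes the family is smooth, so integrals over paths of the first kind are holomorphic at $\eps=0$. An arc of the second kind contributes
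\[
\sum_{j,k}h_{jk}\,\eps^k\!\int_r^{\eps/r}\! z^{j-k-1}\dd z
=\sum_{j\ne k}h_{jk}\frac{\eps^jr^{k-j}-\eps^kr^{j-k}}{j-k}+\log\frac{\eps}{r^2}\,\sum_jh_{jj}\eps^j ,
\]
and both series on the right converge for $|\eps|<r^2$.
\end{proof}

\subsection{Dimension of the space of periods}

\begin{prop}\label{prop:plane}
The space $V$ has dimension $2$. It has a basis $v_0,v_1$ whose expansions in $s=u^{-1/9}$ begin with $s^4$ and $s^5$.
\end{prop}

\begin{proof}
Let $n=\dim V$, and let $W=\det(v_i^{(j)})_{0\le i,j<n}$ be the Wronskian with respect to $u$ of a basis of $V$. It is not identically zero. A change of basis multiplies it by a nonzero constant, so we may use a different basis at each singular point.

By Lemma~\ref{lem:local}(b), the monodromy of $V$ around $0$ and around $1$ is unipotent, and hence has determinant $1$. So $W$ is a single-valued holomorphic function on $\CC-\{0,1\}$.

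Consider $u_0\in\{0,1\}$. The Taylor coefficients
\[
\varphi(0),\ \psi(0),\ \varphi'(0),\ \psi'(0),\ \dots
\]
are linear forms on $V$. Choose the basis so that the first $i$ of them vanish on $v_i$. Then, for bounded $\arg\eps$,
\[
v_i^{(j)}=O\bigl(|\eps|^{\lfloor i/2\rfloor-j}\,|\log\eps|\bigr).
\]
Hence $W=O(|\eps|^{-N}|\log\eps|^n)$, where
\[
N=\sum_{i=0}^{n-1}\bigl(i-\lfloor i/2\rfloor\bigr)=\lfloor n^2/4\rfloor .
\]
So $W$ has at worst a pole of order $n^2/4$ at each of the points $0$ and $1$.

At $u=\infty$, Lemma~\ref{lem:local}(a) allows us to choose a basis with $v_i=s^{k_i}+\cdots$ and $4\le k_0<k_1<\dots<k_{n-1}$. Then $v_i^{(j)}=O(|u|^{-k_i/9-j})$, so $W$ vanishes at $\infty$ to order at least $\frac19\sum k_i+\frac{n(n-1)}2$.

Thus $W$ is a nonzero rational function. It has as many zeros as poles, so
\[
\frac19\sum_i k_i+\frac{n(n-1)}{2}\le\frac{n^2}{2},
\qquad\text{that is,}\qquad
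\frac1n\sum_ik_i\le\frac92 .
\]
Distinct integers $k_i\geq4$ have mean at most $9/2$ only if they are $(4)$ or $(4,5)$. In the first case $W=v_0=u^{-4/9}+\cdots$ would not be single valued.
\end{proof}

\subsection{Conditions from the symmetry of order nine}
We now show that the plane of periods is defined over $\RR$. Let $\tilde B$ be the universal cover of $B$, with a base point over $0$, and mark the fibers over $\tilde B$ by $\XFam_0$.

\begin{prop}\label{prop:orbit}
There are holomorphic functions $a,b$ on $\tilde B$, with $|a|>|b|$, such that
\[
(\XFam_s,\theta_s)=M_s\cdot(\XFam_0,\theta_0),\qquad M_s(z)=a(s)z+b(s)\bar z,
\]
as marked translation surfaces.
\end{prop}

\begin{proof}
The classes $c(s)=[\theta_s]$ define a holomorphic map from $\tilde B$ to the space $H=H^1(\XFam_0,\{P,Q\};\CC)$, which has dimension $7$. By \eqref{eq:slices} and Proposition~\ref{prop:plane}, near $s=0$ we have
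\[
c(s)=s^{-4}v_0\,e_0+s^{-4}v_1\,e_1=(1+\cdots)\,e_0+(s+\cdots)\,e_1
\]
for fixed vectors $e_0,e_1\in H$. So $c$ takes values in the span of $c(0)$ and $c'(0)$. This holds on all of $\tilde B$ by analytic continuation.

Let $\zeta=\exp(2\pi i/9)$. The automorphism $m_\zeta$ of the family over the disk $|s|<1$ induces a constant endomorphism $g$ of $H$, defined over $\QQ$. By \eqref{eq:scale} we have $g\,c(\zeta s)=\zeta^{-4}c(s)$, and therefore
\[
g\,c(0)=\zeta^{-4}c(0),\qquad g\,c'(0)=\zeta^{-5}c'(0)=\zeta^4c'(0).
\]
Thus both $c'(0)$ and $\overline{c(0)}\neq0$ lie in the $\zeta^4$-eigenspace of $g$. This eigenspace is a line, because $\zeta^4$ has degree $6$ over $\QQ$ and $\dim H<12$. Hence
\[
c(s)=a(s)\,c(0)+b(s)\,\overline{c(0)}
\]
with $a$ and $b$ holomorphic, $a(0)=1$ and $b(0)=0$.

The area $\frac i2\int\theta_s\wedge\overline{\theta_s}$ is $|a|^2-|b|^2$ times the area of $\theta_0$. So $|a|>|b|$, and $M_s\in\GL_2^+(\RR)$. The marked surfaces $M_s^{-1}\cdot(\XFam_s,\theta_s)$ vary continuously in the stratum $(3,1)$, and they all have period class $c(0)$. Since the period map is locally injective and $\tilde B$ is connected, they all equal $(\XFam_0,\theta_0)$.
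\end{proof}

\subsection{Identification of the family}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:triangle} we may take $(S,\omega)=(\XFam_0,\theta_0)$. By Proposition~\ref{prop:orbit}, each pair $(\XFam_s,\CC\theta_s)$ with $s\in B$ is a point of $C$, and the classifying map of the marked family is $b/a\colon\tilde B\to\DD\subset\mathcal{T}_3$. By Lemma~\ref{lem:iso}, two such pairs are isomorphic if and only if they have the same value of $t=s^9$. We obtain an injective holomorphic map
\[
\Phi\colon\PP^1-\{1,\infty\}\to C,\qquad t=s^9\mapsto(\XFam_s,\CC\theta_s).
\]

As $t$ tends to $1$ or $\infty$, the curves tend to the nodal quartics $\EFam_1$ or $\EFam_0$. These are singular stable curves, since the dualizing sheaf $\mathcal{O}(1)$ of a quartic is ample. So $\Phi(t)$ leaves every compact subset of $C$, and $\Phi$ is proper. Its image is then open and closed, and $\Phi$ is an isomorphism.

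By Lemma~\ref{lem:iso}, the pair $\Phi(t)$ has no nontrivial automorphism for $t\neq0$, while for $t=0$ its automorphism group is cyclic of order $9$. So $t=0$ is the only orbifold point of $C$, and $\Gamma\cong\Delta(9,\infty,\infty)$. By Lemma~\ref{lem:crit}, the stable curve over $t=1$ is irreducible and the one over $t=\infty$ is reducible. Hence $t$ is the coordinate on $C$ fixed in the introduction.

The marked family over $\tilde B$ is the pull-back under $b/a$ of the universal family over $\DD$. By \eqref{eq:slices}, the pencil \eqref{eq:main} and the universal family over $C$ are therefore locally isomorphic over $\PP^1-\{0,1,\infty\}$, by isomorphisms that take $\CC\eta_{1/t}$ to $\CC\omega_t$. Such isomorphisms are unique, since the pairs have no nontrivial automorphisms, so they glue to a global one. The assertion about the zeros of $\omega_t$ is \eqref{eq:div}.
\end{proof}

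\section{Picard-Fuchs equation}\label{sec:PF}

\begin{proof}[Proof of Proposition~\ref{prop:PF}]
Since $n=2$, the Wronskian has at most simple poles at $0$ and $1$ and at least a double zero at $\infty$. So it is a nonzero multiple of $1/(u(u-1))$. It follows that $V$ is the solution space of an equation
\[
\bigl(u(u-1)v'\bigr)'+q(u)\,v=0,
\]
with $q$ holomorphic on $\CC-\{0,1\}$.

Let $u_0\in\{0,1\}$. Since $W$ is unbounded near $u_0$, some $v\in V$ has $(\varphi(0),\psi(0))\ne(0,0)$. For this $v$, the function $1/v$ is bounded near $u_0$ and $(u(u-1)v')'=O(|\log\eps|)$. So $q$ extends holomorphically to $u_0$. Substituting $v_0=u^{-4/9}+\cdots$ shows that $q$ tends to $\frac49\cdot\frac59$ at $\infty$. Hence $q=\frac{20}{81}$, and $V$ is the solution space of a Legendre equation.

Normalize $\omega_t=\theta_s$ with $t=s^9$. Its periods are the functions $t^{-4/9}v(1/t)$ with $v\in V$. They therefore solve the hypergeometric equation with exponents $(0,\frac19)$ at $0$, $(0,0)$ at $1$ and $(\frac49,\frac49)$ at $\infty$, which is the equation in the statement.
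\end{proof}

\end{document}
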